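\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\slrk}{sl.rk}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cd}{cd}

\title{Dimensions and components of the varieties of forms of bounded strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $r$th secant variety of the variety of reducible forms of degree $d$ in $n+1$ variables is a union of joins. For $r$ below the general slice rank, Ballico, Bik, Oneto and Ventura identified the largest one. In the same range, and for all $d\geq4$, we compute the dimension of every join and show that its general element has an essentially unique decomposition of the corresponding type. For $d\geq5$, we also prove that the joins are exactly the irreducible components when $n-r$ exceeds a fixed power of $d$. In each degree, this leaves out only finitely many pairs $(n,r)$.
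\end{abstract}
\maketitle

\section{Introduction}

The strength of a form, which Ananyan and Hochster \cite{ah} used in their proof of Stillman's conjecture, is the least number of reducible forms that add up to it. The slice rank is defined in the same way, with summands that have a linear factor. Ballico, Bik, Oneto and Ventura \cite{bbov} showed that the two agree on general forms by finding the largest component of the variety of forms of bounded strength. This paper is about the rest of that variety.

We work over an algebraically closed field $\Bbbk$ of characteristic zero and write $S=\Bbbk[x_0,\ldots,x_n]$.

\begin{definition}
A \emph{type} of length $r$ is a sequence $a$ of integers $1\leq a_1\leq\dots\leq a_r\leq d/2$. A \emph{decomposition of type $a$} of $f\in S_d$ is a column $\gamma=(g_1,\ldots,g_r,h_1,\ldots,h_r)$ such that
\[
f=g_1h_1+\dots+g_rh_r,\qquad g_i\in S_{a_i},\quad h_i\in S_{d-a_i}.
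\]
It is \emph{equivalent} to $M\gamma$ whenever $M$ is a matrix with entries $M_{ij}\in S_{\deg\gamma_i-\deg\gamma_j}$ that preserves the quadratic form $X_1Y_1+\dots+X_rY_r$.
\end{definition}

\subsection*{The geometric setting}
Let $X_j\subseteq\PP S_d$ consist of the forms with a factor of degree $j$, and let $X_{\red}$ be the union of the $X_j$. The join $J_a$ of $X_{a_1},\ldots,X_{a_r}$ is the closure of the set of forms with a decomposition of type $a$. We use the same symbol for its affine cone. The secant variety $\sigma_r(X_{\red})$ is the union of the $J_a$ over all types of length $r$. Let $\slrk^\circ_{d,n}$ be the slice rank of a general form and put $m=n-r$. For $d\geq3$, the condition $1\leq r<\slrk^\circ_{d,n}$ gives
\begin{equation}\label{eq:range}
m\geq1\qquad\text{and}\qquad r(m+1)<\binom{m+d}{d};
\end{equation}
see \cite[Section 1]{bbov}. Our starting point is the main theorem of that paper.

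\begin{theorem}[\cite{bbov}]\label{thm:old}
If $d\geq5$ and $1\leq r<\slrk^\circ_{d,n}$, then $\sigma_r(X_1)$ has larger dimension than any other component of $\sigma_r(X_{\red})$.
\end{theorem}

Its proof compares upper bounds for the dimensions of the joins. It does not determine $\dim J_a$ for $a\neq(1,\ldots,1)$, and it does not say which joins are components.

By Terracini's Lemma, the tangent space to $J_a$ at a general point is the degree-$d$ part of the ideal $(g_1,\ldots,g_r,h_1,\ldots,h_r)$. Its dimension is therefore predicted by Fr\"oberg's conjecture \cite{fro}. The prediction is known to hold when $2r\leq n+2$, which is the range treated in \cite{ccg,cgghmns}; see also \cite{klo} for $2r=n+1$. For $a=(1,\ldots,1)$ it follows from \cite{hl}, and in that case the linear space on the hypersurface is generically unique \cite{bcfs}. However, $\slrk^\circ_{d,n}=n-o(n)$, so the ideal can have almost twice as many generators as there are variables. Recent progress on Fr\"oberg's conjecture concerns generators of one degree \cite{bdl} or non-defective joins \cite{bc}, whereas our degrees are mixed and Koszul relations make $J_a$ defective for $r\geq2$.

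Our first result holds in the whole range of Theorem~\ref{thm:old}, and also for quartics.

\begin{theorem}\label{thm:dim}
Let $d\geq4$ and $1\leq r<\slrk^\circ_{d,n}$, and let $a$ be a type of length $r$.
\begin{itemize}
\item[(a)] We have
\[
\codim_{\PP S_d}J_a=\coeff_d\left(\frac{\prod_{i=1}^r(1-t^{a_i})(1-t^{d-a_i})}{(1-t)^{n+1}}\right).
\]
\item[(b)] A general $f\in J_a$ has exactly one decomposition of type $a$ up to equivalence. In particular, if $a_r<d/2$, then the hypersurface $f=0$ contains exactly one complete intersection of multidegree $a$.
\end{itemize}
\end{theorem}

So the upper bound on $\dim J_a$ in \cite[Section 2]{bbov} exceeds the true value by exactly $\binom{\ell}{2}$, where $\ell$ is the number of $a_i$ equal to $d/2$. Our second result gives the irreducible decomposition.

\begin{theorem}\label{thm:comp}
There is an absolute constant $c_0$ with the following property. Let $d\geq5$ and $1\leq r<\slrk^\circ_{d,n}$, and assume that $n-r\geq d^{c_0}$ or $2r\leq n+1$. Then $J_a\not\subseteq J_b$ for any two distinct types $a,b$ of length $r$. Hence the irreducible components of $\sigma_r(X_{\red})$ are exactly the $\binom{r+\lfloor d/2\rfloor-1}{r}$ joins $J_a$.
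\end{theorem}

\begin{corollary}\label{cor:main}
Let $d\geq5$ and let $n$ be large in terms of $d$. Then the conclusion of Theorem~\ref{thm:comp} holds for every $1\leq r<\slrk^\circ_{d,n}$. A general element of any component of $\sigma_r(X_{\red})$ has strength $r$ and, up to equivalence, only one decomposition of length $r$ of any type.
\end{corollary}

We do not know whether the extra assumption in Theorem~\ref{thm:comp} can be dropped. By \eqref{eq:range}, it excludes finitely many pairs $(n,r)$ for each $d$.

\subsection*{Structure of the paper}
Section~\ref{sec:reg} introduces a truncated notion of regular sequence and a degeneration that preserves it. Theorem~\ref{thm:dim} is proved in Section~\ref{sec:dim}. Theorem~\ref{thm:comp} is proved in Section~\ref{sec:comp} by an independent argument.

\section{Regularity up to a given degree}\label{sec:reg}

All algebras are standard graded. A sequence of forms $f_1,\ldots,f_s$ of positive degrees $e_1,\ldots,e_s$ is \emph{$D$-regular} on an algebra $C$ if, for each $i$, multiplication by $f_i$ on $C/(f_1,\ldots,f_{i-1})$ is injective in degrees at most $D-e_i$. This is equivalent to the congruence of Hilbert series
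\[
\HS(C/(f_1,\ldots,f_s))\equiv\HS(C)\prod_i(1-t^{e_i})\pmod{t^{D+1}},
\]
because the kernels that occur in the lowest degree all contribute positively to the left side. So the notion does not depend on the order, and it passes to subsequences. The usual induction shows that the syzygies of degree at most $D$ of such a sequence are Koszul syzygies.

\begin{definition}
Fix an integer $c\geq1$. A sequence of forms in a polynomial ring is \emph{$D$-good} if it is $D$-regular and the quotient ring $B$ satisfies $uB_c\neq0$ for every nonzero $u\in B_k$ with $k\leq D-c$.
\end{definition}

Both conditions are open, since each amounts to the successive injectivity of maps of vector bundles. It is therefore enough to check them on one example.

Define the \emph{load} of a sequence in degree $D$ as $\sum_i\max(D+1-e_i,0)$. The following is a reformulation of results on fat points due to Chandler \cite{cha}, Brambilla, Dumitrescu and Postinghel \cite{bdp}, and Dumitrescu and Postinghel \cite{dp}.

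\begin{proposition}\label{prop:load}
Let $N,D\geq1$. A sequence of powers of general linear forms in $N+1$ variables is $D$-regular if its load in degree $D$ is at most $ND+1$.
\end{proposition}
\begin{proof}
For $1\leq k\leq D$, the load in degree $k$ is at most $k/D$ times the load in degree $D$. So it suffices to compute the Hilbert function in degree $D$. Discard the forms of degree greater than $D$. If at most $N+1$ forms remain, they are a regular sequence, so assume that $s\geq N+2$ remain.

By apolarity, we need the dimension of the space of degree-$D$ forms with multiplicities $m_i=D+1-e_i\leq D$ at $s$ general points of $\PP^N$. Let $s'$ be the number of $m_i$ equal to $D$, and put $b=\sum m_i-ND$. By \cite[Theorem 1.6]{dp}, this dimension is
\[
\sum_{I\subseteq\{1,\ldots,s\}}(-1)^{\#I}\binom{N+D-\sum_{i\in I}e_i}{N}
\]
if $s=N+2$ and $b\leq1$, or if $s\geq N+3$ and $b\leq\min(N-s',s-N-2)$. Here binomial coefficients with top entry less than $N$ are zero. In our case $b\leq1$, which forces $s'\leq N-1$, so the formula applies. It equals $\coeff_D\big(\prod_i(1-t^{e_i})/(1-t)^{N+1}\big)$.
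\end{proof}

On its own, this gives Theorem~\ref{thm:dim}(a) only when $2r\leq md+1$. The next degeneration exchanges two generators and a variable for a single generator.

\begin{lemma}\label{lem:z}
Let $\mathbf f$ be a sequence of forms in a polynomial ring $R$, let $p\in R_e$ with $e\geq2$, and let $\eta\in R$ be a form of positive degree. If $(\mathbf f,p\eta)$ is $D$-good and $(\mathbf f,\eta)$ is $(D-1)$-good, then $(\mathbf f,z^e-p,z\eta)$ is $D$-good in $R[z]$.
\end{lemma}
\begin{proof}
Put $C=R/(\mathbf f)$. The element $z^e-p$ is a nonzerodivisor on $C[z]$, with quotient $\bigoplus_{j=0}^{e-1}z^jC$. On this quotient, $z\eta$ maps $z^jC$ to $z^{j+1}C$ by $\eta$ for $j<e-1$, and it maps $z^{e-1}C$ to $C$ by $p\eta$. This proves $D$-regularity. As a graded $R$-module, the cokernel is
\[
C/(p\eta)\oplus\bigoplus_{j=1}^{e-1}\big(C/(\eta)\big)(-j).
\]
By assumption, $R_c$ annihilates no nonzero element of degree at most $D-c$ in any summand.
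\end{proof}

\begin{lemma}\label{lem:cat}
Let $E$ be a graded domain of positive dimension and let $k\leq D/2$. A general $\varphi\in E_D^*$ satisfies $\varphi(uE_{D-k})\neq0$ for all nonzero $u\in E_k$.
\end{lemma}
\begin{proof}
Each $[u]\in\PP E_k$ imposes $\dim E_{D-k}>\dim\PP E_k$ conditions on $\varphi$.
\end{proof}

\section{Dimensions and uniqueness}\label{sec:dim}

Let $d,n,r,a$ be as in Theorem~\ref{thm:dim}. Put $\theta=a_r$, and take $c=d-\theta$ in the definition of goodness. We will deduce the theorem from the following statement.

\begin{proposition}\label{prop:good}
General forms of degrees $a_1,\ldots,a_r,d-a_1,\ldots,d-a_r$ in $S$ are a $d$-good sequence.
\end{proposition}

\subsection{The case \texorpdfstring{$m\geq2$}{m>=2}}
We use three kinds of generators, where $e$ may be any integer with $2\leq e\leq\theta$. A \emph{pair} consists of two forms of degrees $e$ and $d-e$. A \emph{cofactor} is a form of degree $d-1-e$. A \emph{product} is a form $q\lambda^{d-3}$ with $q$ quadratic and $\lambda$ linear. Consider the following statements about general generators of these kinds in $m+1+s$ variables.
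\begin{itemize}
\item[$(A_s)$] If $s+\ell\leq r$, then $s$ pairs and $\ell$ products are $d$-good.
\item[$(B_s)$] If $s+\ell\leq r-1$, then $s$ pairs, one cofactor and $\ell$ products are $(d-1)$-good.
\item[$(C_s)$] For every $\ell$, $s$ pairs, two cofactors and $\ell$ products are $(d-2)$-good.
\end{itemize}

\begin{lemma}\label{lem:base}
The statements $(A_0)$ and $(B_0)$ hold, and $(C_s)$ holds for all $s\geq0$.
\end{lemma}
\begin{proof}
Let $R$ be the polynomial ring in $m+1$ variables. We treat the statements in reverse order.

$(C_s)$. In degree $D=d-2$, a pair has load $D$, a cofactor has load at most $\theta$, and a product has load zero. Add a general form of degree $c$, which has load $\theta-1$. The total load is at most $sD+3\theta-1\leq(s+2)D+1$, since $d\geq4$. By Proposition~\ref{prop:load}, the extended sequence is $D$-regular. Hence the original sequence is $D$-good.

$(B_0)$. Let $\eta$ be general of degree $d-1-e$. As $m\geq2$, the ring $E=R/(\eta)$ is a domain. We claim that
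\[
r\leq\dim E_{d-1}=\binom{m+d-1}{m}-\binom{m+e}{m}.
\]
For $(m,d)=(2,4)$, this reads $r\leq4$ and follows from \eqref{eq:range}. In the other cases, both $r$ and $\binom{m+e}{m}$ are at most $\frac12\binom{m+d-1}{m}$. For $r$, use \eqref{eq:range} and $2(m+d)\leq d(m+1)$. For the binomial coefficient, the ratio $\prod_{i=1}^m\frac{e+i}{d-1+i}$ decreases with $m$, and it is at most $1/2$ for $m=2$, $d\geq5$ and for $m=3$, $d=4$.

Let $\varphi\in E_{d-1}^*$ be general. The products sweep out an irreducible nondegenerate subvariety of $\PP E_{d-1}$, so those in the general hyperplane $\ker\varphi$ span it. Choose $\ell\leq r-1$ linearly independent ones. Together with $\eta$, they are $(d-1)$-regular. They are $(d-1)$-good by Lemma~\ref{lem:cat}, since $\varphi$ descends to the quotient and $d-1-c\leq(d-1)/2$.

$(A_0)$. View $R_d^*$ as the space of degree-$d$ forms on $\PP R_1=\PP^m$, with $R$ acting by differentiation. Let $\lambda_1,\ldots,\lambda_\ell\in R_1$ be general. Since $\ell(m+1)<\binom{m+d}{d}$, the Alexander--Hirschowitz theorem \cite{alhi} says that double points at the $\lambda_i$ impose independent conditions. That is, $\lambda_1^{d-1},\ldots,\lambda_\ell^{d-1}$ is $d$-regular.

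We claim that some $\varphi\in R_d^*$ is singular at all $\lambda_i$ and has the property that no cubic $\lambda_i^{d-3}\circ\varphi$ is a cone. In coordinates with $\lambda_i=[1:0:\dots:0]$, write $\varphi=y_0^{d-2}\varphi_2+y_0^{d-3}\varphi_3+\cdots$. The cubic is proportional to $(d-2)y_0\varphi_2+\varphi_3$, which is not a cone if $\lambda_i$ is an ordinary double point.

Unless $(d,m,\ell)$ is $(6,2,9)$ or $(4,3,8)$, there is a form with ordinary double points at all $\lambda_i$. This is proved in \cite{ac} for $m=2$ and in \cite[Theorem 1.1]{bal} for $m\geq3$ and $(m,d)\neq(3,4)$; see also \cite[Section 1]{cov}. For at most seven points in $\PP^3$, take the sum of the squares of three general quadrics through them. In the two exceptional cases, take $\varphi=\psi^2$, where $\psi$ is a smooth cubic curve or a smooth quadric surface through the points. Write $\psi=y_0^{d/2-1}y_1+y_0^{d/2-2}\psi_2+\cdots$. As the points are general, $\psi_2|_{y_1=0}$ is nondegenerate. The cubic is then $y_1((d-2)y_0y_1+2\psi_2)$. Its quadratic factor is nondegenerate, so it is not a cone. This proves the claim.

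Over the open subset of $R_d^*$ where none of these cubics is a cone, the tuples
\[
(\varphi',q_1,\ldots,q_\ell)\in R_d^*\times R_2^\ell\quad\text{with}\quad q_i\lambda_i^{d-3}\circ\varphi'=0\text{ for all }i
\]
form a vector bundle, because each $q_i$ is subject to $m+1$ independent conditions. This bundle contains $(\varphi,\lambda_1^2,\ldots,\lambda_\ell^2)$. So at a general point of it, the products $q_i\lambda_i^{d-3}$ are $d$-regular and $\varphi'$ is general in $R_d^*$. Lemma~\ref{lem:cat} shows that these products are $d$-good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good} for $m\geq2$]
Let $p$ and $\eta$ be general of degrees $e$ and $d-1-e$. Then $\eta$ is a cofactor, and $p\eta$ specializes to a general product $(q\lambda^{e-2})\lambda^{d-1-e}$. So Lemma~\ref{lem:z} gives the implications
\[
(B_{s-1})\text{ and }(C_{s-1})\Longrightarrow(B_s),\qquad (A_{s-1})\text{ and }(B_{s-1})\Longrightarrow(A_s).
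\]
By Lemma~\ref{lem:base}, $(A_s)$ holds for all $s$. Now let $s$ be the number of $a_i\geq2$. Take the $r-s$ linear forms to be variables, and apply $(A_s)$ with $\ell=r-s$ in the other $m+1+s$ variables.
\end{proof}

\subsection{The case \texorpdfstring{$m=1$}{m=1}}
Here $n=r+1$, and \eqref{eq:range} says that $2r\leq d$.

\begin{proof}[Proof of Proposition~\ref{prop:good} for $m=1$]
If $r=1$, the quotient is a complete intersection of positive depth. If $r=2$, it is an Artinian complete intersection with socle degree $2d-4\geq d$. In both cases the sequence is $d$-good. So assume that $r\geq3$, and hence $d\geq6$.

Let $C=S/(g_i,h_i\mid i<r)$ with general $g_i,h_i$. Take $g_r=\mu g'$ and $h_r=\lambda_1\cdots\lambda_c$, where $g'$ is general of degree $\theta-1$ and $\mu,\lambda_0,\lambda_1,\ldots,\lambda_c$ are general linear forms. For distinct $i,j\geq1$, the following hold on $C$.
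\begin{itemize}
\item[(i)] The sequences $(g_r,h_r)$ and $(g_r,h_r/\lambda_j)$ are $d$-regular.
\item[(ii)] The sequences $(\lambda_j,\mu)$ and, if $\theta>1$, $(\lambda_j,g')$ are $(\theta+1)$-regular.
\item[(iii)] The sequences $(g_r,\lambda_i,\lambda_j)$ and $(g_r,h_r,\lambda_0)$ are $\theta$-regular.
\item[(iv)] The sequence $(\lambda_j,\mu,\lambda_i)$ is $2$-regular.
\end{itemize}
Indeed, two forms whose degrees add up to $d$ have load $d+2$ in degree $d$, and load at most $D$ in any degree $D\leq d-2$. So each sequence in (i)--(iii), together with the equations of $C$, has load at most $(r+1)D+1$ in the relevant degree $D$. Each specializes to powers of general linear forms, so Proposition~\ref{prop:load} applies. In particular, the full sequence $(g,h)$ is $d$-regular on $S$. Statement (iv) holds because all $h_k$ have degree at least $3$ and $g_1,\ldots,g_{r-1},\lambda_j,\mu,\lambda_i$ is a regular sequence.

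Suppose that $u\in C_\theta$ satisfies $uC_c\subseteq(g_r,h_r)$. Then $uC_1\cdot h_r/\lambda_j\subseteq(g_r,h_r)$, so $uC_1\subseteq(g_r,\lambda_j)$ by (i). Work modulo $\lambda_j$. We have $u\mu=\mu g'y$ for a linear form $y$, so $u=g'y$ by (ii). Next, $g'y\lambda_i\in(g'\mu)$, so $y\lambda_i\in(\mu)$ by (ii) and $y\in(\mu)$ by (iv). Hence $u\in(g_r,\lambda_j)$ for every $j$. By (iii) and induction on $j$, we get $u\in(g_r,\lambda_1\cdots\lambda_j)$, and so $u\in(g_r,h_r)$.

This is the required property in degree $\theta=d-c$. It follows in lower degrees by multiplying by a power of $\lambda_0$ and using (iii).
\end{proof}

\subsection{The conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Part (a) follows from Terracini's Lemma and the $d$-regularity in Proposition~\ref{prop:good}.

For (b), let $f\in J_a$ be general. It has a $d$-good decomposition $\gamma$, which generates an ideal $I$. Let $\gamma'$ be any decomposition of $f$ of type $a$, with ideal $I'$. By generic smoothness of the map $(g,h)\mapsto\sum g_ih_i$, both $I_d$ and $I'_d$ equal the tangent space to $J_a$ at $f$.

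Put $B=S/I$. If $u\in B_k$ is nonzero and $k\leq\theta$, then $uB_{\theta-k}\neq0$ because $\theta-k\leq c$. Applying goodness again gives $uB_{d-k}\neq0$. Hence $B_d\neq0$, and $I'_k\subseteq I_k$ for $k\leq\theta$. By $d$-regularity and $B_d\neq0$, omitting one of the $2r$ general forms strictly lowers the dimension of the ideal in degree $d$. By semicontinuity, no entry of $\gamma$ or $\gamma'$ is redundant. So $I$ and $I'$ have equally many minimal generators in each degree, and induction on $k$ gives $I'_k=I_k$ for $k\leq\theta$.

Write $\gamma=(x,v,y)$, where $x$, $v$ and $y$ collect the entries of degree less than, equal to and greater than $d/2$. Then $f=x\cdot y+q(v)$ for a nondegenerate quadratic form $q$. Write $\gamma'=(x',v',y')$ likewise. We change $\gamma'$ into $\gamma$ by equivalences.

First, $x'=Mx$ with $M$ invertible. Replacing $(x',y')$ by $(M^{-1}x',M^Ty')$, we get $x'=x$. Next, $v'=Av+M'x$ with $A$ constant. Subtracting $M'x$ from $v'$ and compensating in $y'$, we get $v'=Av$. Now $q(Av)-q(v)=v^T\Sigma v$ lies in $(x)$, where $\Sigma$ is a constant symmetric matrix. The degree-$d$ syzygies of $(x,v)$ are Koszul, and the entries of $v$ are independent modulo $(x)$. So $\Sigma$ is also alternating, and hence zero. Thus $A$ preserves $q$, and we may assume that $v'=v$. Finally $x\cdot(y'-y)=0$, so $y'=y+M''x$ with $M''$ alternating. This is again an equivalence.
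\end{proof}

\section{The irreducible components}\label{sec:comp}

Let $d\geq5$ and $1\leq r<\slrk^\circ_{d,n}$, and let $a,b$ be types of length $r$ with $J_a\subseteq J_b$. We have to show that $a=b$. A general element of $J_a$ is only known to be a limit of forms of type $b$, so we must work with limits of ideals.

\subsection{The case \texorpdfstring{$2r\leq n+1$}{2r<=n+1}}\label{sec:small}
This case follows from a duality argument familiar from Noether--Lefschetz theory; compare \cite{klo}. If $r=1$, then $n\geq2$ and unique factorization gives $a=b$.

Let $r\geq2$. The inclusion survives setting variables to zero, so we may assume that $n+1=2r$, and also that $\Bbbk=\mathbb C$. A general $f\in J_a$ has a decomposition whose ideal $I$ is an Artinian complete intersection with socle degree $\sigma=r(d-2)\geq d$. Approach $f$ by general points of $J_b$, and let $I'$ be a degreewise limit of the corresponding ideals. Whitney's condition (a) holds at general points of $J_a$, so $I_d\subseteq I'_d$. Then $I_\sigma\subseteq I'_\sigma$, and both are hyperplanes. As $S/I$ is Gorenstein, it follows that $I'\subseteq I$. So $I'_d=I_d$, and hence $J_a=J_b$.

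Exchanging $a$ and $b$ shows that $I$ and $I'$ have the same Hilbert series. This series determines the degrees of a complete intersection, so $a=b$.

\subsection{The case \texorpdfstring{$m\geq d^{c_0}$}{m large}}
Let $s_a$ and $s_b$ be the numbers of entries of $a$ and $b$ that are at least $2$. Put
\[
N=m+1+s_b,\qquad N_a=m+1+s_a,\qquad \omega_j=N^j/j!\quad(0\leq j\leq d).
\]
We write $O(y)$ for a quantity of absolute value at most $d^{c_1}y$, where $c_1$ is an absolute constant independent of $c_0$. The constant $c_0$ is chosen last, so that $m$ and $N$ exceed each of the finitely many bounds $O(1)$ below. Note that $\omega_{j+1}$ and $N\omega_j$ differ by a factor at most $d$. In $N+O(1)$ variables, the forms of degree $j\geq1$ have dimension $\omega_j+O(\omega_{j-1})$, and this remains true modulo $O(N)$ quadrics.

We allow coefficients in an algebraically closed field $\Omega$ of infinite transcendence degree over $\Bbbk$. For an intermediate field $L$, let $\td(x/L)$ be the transcendence degree of $L(x)$ over $L$. If $x$ lies in a vector space $P$ defined over $L$, put $\cd(x/L)=\dim P-\td(x/L)$. This is the codimension of the smallest $L$-subvariety containing $x$. It does not increase under surjective linear maps defined over $L$, and for $L\subseteq L'$ we have
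\[
\cd(x,y/L)=\cd(x/L)+\cd(y/L(x)),\qquad\cd(x/L')\leq\cd(x/L)+\td(L'/L).
\]

\begin{lemma}\label{lem:der}
Let $R$ be a polynomial ring over $\Omega$ and let $V\subseteq R_d$ be a subspace defined over $L$.
\begin{itemize}
\item[(a)] If $\gamma$ is a decomposition of an element of $V$, then $\dim(V+(\gamma)_d)\leq\dim V+\cd(\gamma/L)$.
\item[(b)] Let $p\in R_j$ and $X=\{u\in R_{d-j}\mid up\in V\}$. Then $XT\subseteq V+pR_{d-j}$ for some subspace $T\subseteq R_j$ of dimension $\td(p/L)$.
\item[(c)] All subspaces $X\subseteq R_{d-j}$ and $T\subseteq R_j$ satisfy
$\dfrac{\dim X}{\omega_{d-j}}\cdot\dfrac{\dim T}{\omega_j}\leq\dfrac{\dim XT}{\omega_d}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let the $L$-derivations $\partial$ of $\Omega$ act on coefficients. They preserve $V$, and for any tuple $x$ the vectors $\partial x$ form a space of dimension $\td(x/L)$. Applying them to $\sum g_ih_i\in V$ and to $up\in V$ gives (a) and (b). For (c), pass to initial monomials. A monomial of degree $d$ has at most $\binom dj=\omega_j\omega_{d-j}/\omega_d$ divisors of degree $j$.
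\end{proof}

A regular sequence $g'$ of degrees $b$ defines a chain of subspaces $V^k=(g'_i\mid b_i\leq k)_d$ for $k\geq1$. A \emph{limit chain} of type $b$ is a point in the closure of the set of these chains in the flag variety. Its largest member is called its \emph{top}. The union of all tops is closed, so every element of $J_b$ lies in one.

Let $H_b$ be the Hilbert function of the quotient by $g'$. The chain depends only on the ideal $(g')$, and the sequences that generate this ideal are open in $\prod_i(g')_{b_i}$. So the limit chains form a variety of dimension at most $\sum_iH_b(b_i)$. Their truncations $V^1\subseteq\dots\subseteq V^k$ depend on at most $\sum_{b_i\leq k}H_b(b_i)$ parameters.

From now on, $(g,h)$ is a decomposition of type $a$ whose coefficients are algebraically independent over $\Bbbk$. Put $f=\sum g_ih_i$ and $G=(g_1,\ldots,g_r)$. Let $\Lambda_a\subseteq\Omega^{n+1}$ be the zero set of the linear $g_i$, which has dimension $N_a$. Choose a limit chain of type $b$ whose top $K$ contains $f$. Its first member is the degree-$d$ part of the ideal of a linear subspace $\Lambda$ of dimension $N$. Let $b'$ be $b$ with the ones removed. Then $f|_\Lambda$ lies in the join of type $b'$ on $\Lambda$, since this is a closed condition on $(f,\Lambda)$. Put $\Lambda_0=\Lambda\cap\Lambda_a$ and $\nu=\dim\Lambda_0$.

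We first show that $a$ and $b$ are close, and then use this to sharpen the estimates.

\begin{lemma}\label{lem:linear}
We have $N-\nu=O(1)$ and $s_a=O(\omega_{d-2})$.
\end{lemma}
\begin{proof}
Put $\kappa=2\binom{N+d-3}{d-2}=O(\omega_{d-2})$ and $\pi(x)=(x+1)\cdots(x+d-1)/d!$. The forms of degree $d$ in $x$ variables have dimension $x\pi(x)$, and
\begin{equation}\label{eq:pi}
\pi(N)-\pi(x)\geq(N-x)N^{d-2}/d!\qquad(0\leq x\leq N).
\end{equation}
Let $F=H_b(d)-\sum_iH_b(b_i)$. Then $F\geq N(\pi(N)-r)-s_b\kappa$. By \eqref{eq:range} we have $r<\pi(N-s_b)$, so \eqref{eq:pi} gives $F>0$.

Let $L$ be the field of definition of the chosen chain, and let $W=(K+G_d)^\perp\subseteq S_d^*$. The condition $f\in K$ imposes $H_b(d)-\dim W$ linear conditions on $h$ over $L(g)$. Since $\cd(g,h/L)\leq\sum_iH_b(b_i)$, we get $\dim W-\cd(g/L)\geq F$.

Let $\varphi\in W$ be generic over $L(g)$ and put $\tau=\td(\varphi/L)$. Let $\rho_k$ be the rank of the pairing $S_k\times S_{d-k}\to\Omega$ defined by $\varphi$. Each $g_i$ lies in the kernel of this pairing for $k=a_i$. Computing $\td(g,\varphi/L)$ in two ways therefore gives
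\begin{equation}\label{eq:tau}
\tau\geq F+\sum_i\rho_{a_i}.
\end{equation}
The functional $\varphi$ factors through restriction to a subspace of $\Lambda_0$ of dimension $\rho_1$. So $\rho_1\leq\nu$, and counting such subspaces inside $\Lambda$ gives $\tau\leq\rho_1(N+\pi(\rho_1))$. For $2\leq k\leq d/2$, it is determined by a matrix of rank $\rho_k$ with at most $\kappa/2$ rows and columns, so $\tau\leq\rho_k\kappa$. Now \eqref{eq:tau} gives $s_a\leq\kappa$.

With $y=\pi(\rho_1)+\kappa$, we have $\rho_{a_i}\geq\tau/y$ for all $i$, and $\tau\leq Ny$. Using $F>0$, we obtain
\[
N(\pi(N)-r-\kappa)\leq F\leq\tau(1-r/y)\leq N(y-r).
\]
Thus $\pi(N)-\pi(\rho_1)\leq2\kappa$, and \eqref{eq:pi} gives $N-\rho_1=O(1)$.
\end{proof}

Let $L_0$ be generated over $\Bbbk$ by the coefficients of the linear $g_i$, and let $L_1=L_0(\Lambda_0)$. Then
\[
\chi:=\td(L_1/L_0)\leq\nu(N_a-\nu)=O(\omega_{d-1}).
\]
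Let $R$ be the coordinate ring of $\Lambda_0$, with coordinates chosen over $L_1$. Let $\gamma$ consist of the restrictions to $\Lambda_0$ of the $g_i,h_i$ with $a_i\geq2$. It is a decomposition of $f|_{\Lambda_0}$, and $\cd(\gamma/L_1)\leq\chi$. We write $\gamma_j$, $\gamma_{\leq j}$ and $\gamma_{>j}$ for its entries of the indicated degrees. Let $\alpha_j$ be the number of entries of degree $j$, and let $\beta_j$ be the number of times that $j$ occurs among the $b'_i$ and $d-b'_i$. Thus
\[
\alpha_j=\alpha_{d-j},\qquad\beta_j=\beta_{d-j},\qquad\sum_j\alpha_j=2s_a,\qquad\sum_j\beta_j=2s_b\leq2N.
\]

By Lemma~\ref{lem:linear}, we have $\nu\geq s_b$. So there is a limit chain $0=V^1\subseteq V^2\subseteq\cdots$ of type $b'$ in $R_d$ whose top $V$ contains $f|_{\Lambda_0}$. Put $L_k=L_1(V^2,\ldots,V^k)$ and $U=V+(\gamma)_d$. We bound $\dim U/V$ by Lemma~\ref{lem:der}(a) and the dimension of the variety of chains. For $2\leq k\leq(d+1)/2$, this gives
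\begin{equation}\label{eq:upper}
\dim U-\dim V^{k-1}\leq\chi+\sum_{j\geq k}\beta_j\dim R_{d-j}.
\end{equation}
If $k\geq3$, all contributions can be counted modulo the $\beta_2$ quadrics. So in that case \eqref{eq:upper} holds with $\dim R_i$ replaced by
\[
\varepsilon_i=\coeff_i\big((1-t^2)^{\beta_2}/(1-t)^\nu\big).
\]

Taking $k=2$ shows that $\dim U=O(\omega_{d-1})$. Let $V'\subseteq U$ be defined over a field $L$, and let $p$ be an entry of $\gamma_j$ with $\td(p/L)>0$. Parts (b) and (c) of Lemma~\ref{lem:der} give
\begin{equation}\label{eq:step}
\dim(V'+pR_{d-j})-\dim V'\geq\dim R_{d-j}-O\left(\frac{\omega_{d-j-1}\,\omega_j}{\td(p/L)}\right).
\end{equation}
When we add several entries to a subspace one at a time, we adjoin each to the field after adding it.

\begin{lemma}\label{lem:close}
We have $\alpha_j-\beta_j=O(1)$ for all $j$, as well as $N_a-\nu=O(1)$ and $\chi=O(N)$. Moreover, the ideal $Q=(\gamma_2)$ satisfies $\dim Q_d=\beta_2\omega_{d-2}+O(\omega_{d-2})$ and $\dim U/Q_d=O(\omega_{d-2})$.
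\end{lemma}
\begin{proof}
Put $\xi=1+\chi/\omega_2=O(1+s_a/N)$ and let $2\leq k\leq d/2$. We have $\cd(\gamma/L_{k-1})\leq\chi+O(\omega_k)=O(\xi\omega_k)$. Add the entries of $\gamma_k$ to $V^{k-1}$ one at a time, starting over $L_{k-1}$. By additivity of $\cd$, all but $O(\xi)$ of them have transcendence degree at least $\omega_k/2$ when they are added. So \eqref{eq:step} gives
\begin{equation}\label{eq:lower}
\dim\big(V^{k-1}+(\gamma_k)_d\big)-\dim V^{k-1}\geq(\alpha_k-O(\xi))(1-O(1/N))\,\omega_{d-k}.
\end{equation}
By \eqref{eq:upper}, the left side is at most $(\beta_k+O(\xi))\omega_{d-k}$. Hence $\alpha_k\leq\beta_k+O(\xi)$.

Summing over $k$ gives $s_a\leq s_b+O(1+s_a/N)$. So $s_a=O(N)$ and $\xi=O(1)$. On the other hand, $s_a-s_b=N_a-N\geq\nu-N$, and $N-\nu=O(1)$. The first three assertions follow. The last two follow from \eqref{eq:upper} and \eqref{eq:lower} with $k=2$.
\end{proof}

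\begin{lemma}\label{lem:contained}
We have $\Lambda\subseteq\Lambda_a$. In particular, $\nu=N$ and $s_b\leq s_a$.
\end{lemma}
\begin{proof}
Put $\delta=N-\nu$. Then $\td(\Lambda/L_1)\leq\delta(n+1-N)\leq\delta r$. Choose a limit chain of type $b'$ on $\Lambda$ whose top $K'$ contains $f|_\Lambda$. As $\lfloor d/2\rfloor+1\leq d-2$, the field $L_1(\Lambda,K')$ has transcendence degree at most $\delta r+O(\omega_{d-2})$ over $L_0$. Since $h$ is generic over $\Bbbk(g)$, this bounds the number of linear conditions that $f|_\Lambda\in K'$ imposes on $h$. Therefore
\[
\dim(G|_\Lambda)_d\leq\dim K'+\delta r+O(\omega_{d-2})\leq\beta_2\omega_{d-2}+\delta r+O(\omega_{d-2}).
\]
The ideal $G|_\Lambda$ contains the ideal of $\Lambda_0$ in $\Lambda$, and its image in $R$ contains $Q$. So Lemma~\ref{lem:close} gives
\[
\dim(G|_\Lambda)_d\geq\delta\omega_{d-1}+\beta_2\omega_{d-2}-O(\omega_{d-2}).
\]
As $r<\pi(N)\leq\omega_{d-1}/2$, we get $\delta=O(1/N)$. Hence $\delta=0$.
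\end{proof}

\begin{lemma}\label{lem:indep}
For $1\leq j\leq d/2-1$, we have $\cd(\gamma_{>j}/L_j(\gamma_{\leq j}))=O(\omega_j)$.
\end{lemma}
\begin{proof}
For $j=1$, this follows from $\chi=O(N)$. Let $j\geq2$, and add the entries of $\gamma_j$ to $V^j$ one at a time, starting over $L_j$. By \eqref{eq:step}, an entry whose transcendence degree exceeds a suitable bound $O(\omega_{j-1})$ raises the dimension by at least $\omega_{d-j}/2$. By \eqref{eq:upper}, we have $\dim U/V^j=O(\omega_{d-j})$, so there are only $O(1)$ such entries. As $\gamma$ has $O(N)$ entries, it follows that $\td(\gamma_{\leq j}/L_j)=O(\omega_j)$. Hence
\[
\td(L_j(\gamma_{\leq j})/L_1)\leq\beta_j\omega_j+O(\omega_j).
\]
But $\td(\gamma_{\leq j}/L_1)\geq\alpha_j\dim R_j-\chi\geq\beta_j\omega_j-O(\omega_j)$ by Lemma~\ref{lem:close}. So $L_j(\gamma_{\leq j})$ has transcendence degree $O(\omega_j)$ over $L_1(\gamma_{\leq j})$. Since $\cd(\gamma_{>j}/L_1(\gamma_{\leq j}))\leq\chi$, the lemma follows.
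\end{proof}

To gain a further factor $N$ in the error term of \eqref{eq:step}, we work in $E=R/Q$.

\begin{lemma}\label{lem:quadrics}
\leavevmode
\begin{itemize}
\item[(a)] The entries of $\gamma_2$ are a regular sequence. Hence $\dim E_i=\varepsilon_i+O(\omega_{i-2})$ for $2\leq i\leq d$.
\item[(b)] Let $3\leq j\leq d-2$. If $X\subseteq E_{d-j}$ and $T\subseteq E_j$ are subspaces with $\dim T\geq\omega_j/2$ and $\dim XT=O(\omega_{d-2})$, then $\dim X=O(\omega_{d-j-2})$.
\end{itemize}
\end{lemma}
\begin{proof}
The entries of $\gamma_2$ are the restrictions of generic quadrics $q_1,\ldots,q_{\alpha_2}$ on $\Lambda_a$, and $\alpha_2\leq s_a$ because $d\geq5$. Let $Z$ be the space of linear forms on $\Lambda_a$ that vanish on $\Lambda$. It has dimension $e=O(1)$.

(a). We use the finiteness of the Gauss map of a complete intersection, as in \cite{fl}. Assume that $\alpha_2>0$. The $q_i$ define a smooth complete intersection $Y\subseteq\PP\Lambda_a$ of dimension at least $m$. The morphism
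\[
Y\times\PP^{\alpha_2-1}\to\PP\Lambda_a^*,\qquad(y,t)\mapsto\textstyle\sum_it_i\,d_yq_i,
\]
is finite, since it pulls $\mathcal O(1)$ back to $\mathcal O(1,1)$. Taking the preimage of $\PP Z$, we see that $Y$ and $\PP\Lambda$ meet transversally outside a set of dimension less than $e$. Every component of their intersection has dimension at least $m-e\geq e$, so it has the expected codimension. The estimate for $\dim E_i$ now follows from $\alpha_2-\beta_2=O(1)$.

(b). Let $\tilde E$ be the coordinate ring of $\Lambda_a$ modulo the $q_i$, so that $E=\tilde E/(Z)$. By (a), we have $\dim Z\tilde E_{i-1}=e\omega_{i-1}+O(\omega_{i-2})$ for $2\leq i\leq d$. So the preimages $\tilde X,\tilde T$ of $X,T$ satisfy
\[
\dim(Z\tilde E_{d-1}+\tilde X\tilde T)\leq e\omega_{d-1}+O(\omega_{d-2}).
\]
Grassmannians are complete, so the existence of three subspaces of these dimensions with this bound is a closed condition on a regular sequence of quadrics. It holds for the generic sequence, and hence for $x_1^2,\ldots,x_{\alpha_2}^2$. Let $E^0$ be the quotient by these squares. By Borel's fixed point theorem for the diagonal torus, we may take the three subspaces $Z^0,X^0,T^0$ of $E^0$ to be spanned by monomials.

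We again have $\dim Z^0E^0_{i-1}=e\omega_{i-1}+O(\omega_{i-2})$. So at least $\dim X-O(\omega_{d-j-2})$ monomials of $X^0$ avoid the variables in $Z^0$. Each of them is coprime to at least $\omega_j/3$ monomials of $T^0$ that also avoid these variables. The resulting products are nonzero in $E^0/(Z^0)$, and each arises at most $\binom dj$ times. Therefore
\[
\big(\dim X-O(\omega_{d-j-2})\big)\,\omega_j/3\leq\binom dj\,O(\omega_{d-2}).
\]
Since $\binom dj=\omega_j\omega_{d-j}/\omega_d$, this proves (b).
\end{proof}

\subsection{The conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By Subsection~\ref{sec:small}, we may assume that $m\geq d^{c_0}$. We claim that $\alpha_k\leq\beta_k$ for $2\leq k\leq d/2$.

Let $Q_d\subseteq V'\subseteq U$ with $V'$ defined over $L$, and let $p$ be an entry of $\gamma_j$ with $j\geq3$ and $\cd(p/L)=O(\omega_{j-1})$. Take $X$ and $T$ from Lemma~\ref{lem:der}(b) and pass to their images in $E$. Their product lies in $U/Q_d$, so Lemmas~\ref{lem:close} and \ref{lem:quadrics} give
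\begin{equation}\label{eq:sharp}
\dim(V'+pR_{d-j})-\dim V'\geq\varepsilon_{d-j}-O(\omega_{d-j-2}).
\end{equation}

Let $k\geq3$. Add the entries of $\gamma_k$ and $\gamma_{k+1}$ to $V^{k-1}+Q_d$, starting over $L_{k-1}(\gamma_{\leq k-1})$. By Lemma~\ref{lem:indep}, \eqref{eq:sharp} applies at each of the $O(N)$ steps. Comparing with the refined form of \eqref{eq:upper}, we find that
\[
\alpha_k\varepsilon_{d-k}+\alpha_{k+1}\varepsilon_{d-k-1}\leq\beta_k\varepsilon_{d-k}+\beta_{k+1}\varepsilon_{d-k-1}+O(\omega_{d-k-1}).
\]
As $\alpha_{k+1}-\beta_{k+1}=O(1)$, the integer $\alpha_k-\beta_k$ is at most $O(1/N)$. So $\alpha_k\leq\beta_k$.

For $k=2$, add the entries of $\gamma_3$ to $Q_d$, starting over $L_1(\gamma_2)$. Since $\cd(\gamma/L_1)=O(N)$, we can again use \eqref{eq:sharp}. Together with \eqref{eq:upper} for $k=3$, it gives
\[
\dim Q_d+\alpha_3\varepsilon_{d-3}\leq\dim V^2+\beta_3\varepsilon_{d-3}+O(\omega_{d-3}).
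\]
So $\dim Q_d\leq\dim V^2+O(\omega_{d-3})$. These are the dimensions in degree $d$ of complete intersection ideals of $\alpha_2$ and $\beta_2$ quadrics, and each further quadric adds at least $\omega_{d-2}/2$. Hence $\alpha_2\leq\beta_2$, which proves the claim.

By Lemma~\ref{lem:contained}, we have $\sum_j\beta_j\leq\sum_j\alpha_j$. So $\alpha_j=\beta_j$ for all $j$. As $a$ and $b$ have the same length, $a=b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:range}, $n=m+r$ is bounded in terms of $m$ and $d$. So $m\geq d^{c_0}$ when $n$ is large. By Theorem~\ref{thm:comp}, a general $f\in J_a$ lies in no other join of length $r$. A shorter decomposition could be padded with zeros to give two different types of length $r$, so $f$ has strength $r$. All its decompositions of length $r$ have type $a$, and they are equivalent by Theorem~\ref{thm:dim}(b).
\end{proof}

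\end{document}
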